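\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Greedy}{\textsc{Greedy}}
\newcommand{\Layered}{\textsc{Layered Set-Aside}}

\title{Secretary and Prophet Inequalities for Nash Social Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence of $T$ decisions is made online on behalf of $N$ agents, with the goal of maximizing the Nash social welfare. A decision may divide a private good or select a public outcome. On adversarial input the competitive ratio is linear without side information, and it stays nearly logarithmic even when every agent's total value is known. Existing guarantees for stochastic input assume bounded values and a long horizon.

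We obtain constant competitive ratios in the two standard stochastic models, for arbitrary nonnegative values and all $N$ and $T$. If the rounds arrive in random order, myopic greedy is $22$-competitive without any predictions. If they are drawn independently from unknown, possibly different distributions and then ordered adversarially, one sample per distribution gives a $600$-competitive algorithm.

No algorithm beats $e$ in either model. We also show that Nash welfare is the boundary case for generalized means in random order: the ratio for the $p$-mean is at most an absolute constant for all $p\in[0,1]$, and is polynomial in $N$ for every fixed $p<0$.
\end{abstract}

\section{Introduction}

We study a planner who serves the same $N$ agents over $T$ rounds. In each round she learns which outcomes are available and how much each agent values them, and she must commit to one before the next round is revealed. Utilities add up over time. The outcome might be a split of that day's donations among charities, a choice of which users may transmit on a wireless channel, or a lottery over public projects.

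The planner's objective is the \emph{Nash social welfare} (NSW), the geometric mean of the final utilities. It rewards efficient decisions, vanishes if anyone is left with nothing, and does not depend on the units in which an agent reports her values. The last property is also what makes it difficult online. A value means little until it is compared with what the agent will eventually receive.

Banerjee, Gkatzelis, Gorokh and Jin~\cite{BGGJ} determined the cost of this difficulty for private goods on adversarial input. Without side information the competitive ratio is $\Omega(\min\{N,T\})$. Given each agent's total value, their Set-Aside Greedy algorithm achieves $O(\log\min\{N,T\})$, which is nearly optimal. Barman, Khan and Maiti~\cite{BKM} extended the adversarial theory to the $p$-means, a family that contains NSW as the case $p=0$, and suggested stochastic values and random arrival order as further directions.

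For the sum of utilities, secretary and prophet inequalities give constant ratios in such models with no assumption on the values. For NSW, the stochastic results we know of are asymptotic: values are bounded, and the horizon is long enough that no single round matters much. This excludes the situation that secretary and prophet inequalities are designed for, in which an agent's utility comes from a few rounds whose scale is unknown. Our goal is to decide whether a constant ratio is possible there.

\subsection{Our Results}

The answer is yes in both models. We measure an algorithm by $\exp(\E\log(\OPT/\ALG))$. Since $\E[\ALG/\OPT]$ is at least the reciprocal of this quantity, our upper bounds also hold for that weaker measure.

\begin{theorem}\label{thm:secretary}
If the rounds arrive in uniformly random order, myopic greedy is $22$-competitive for NSW. It needs no predictions and does not need to know $T$.
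\end{theorem}

\begin{theorem}\label{thm:prophet}
Suppose that the rounds are drawn independently from distributions $\mathcal D_1,\dots,\mathcal D_T$ and then ordered by an adversary. Given one independent sample from each distribution, the \Layered\ algorithm is $600$-competitive for NSW.
\end{theorem}

Both theorems allow an arbitrary convex set of utility vectors in each round, so they cover public as well as private goods. To our knowledge, the best ratios previously available for unrestricted values in these models were the adversarial ones: linear without predictions, and logarithmic with them. The same myopic greedy algorithm has ratio $\Omega(N)$ in adversarial order~\cite{BGGJ}. Our analysis also shows that Set-Aside Greedy, unchanged, is $44$-competitive in random order when given exact totals (Corollary~\ref{cor:setaside}).

The bounds are optimal up to their constants, since no algorithm beats $e$ in either model (Theorem~\ref{thm:e}). For the other means, we determine where random order permits a constant ratio.

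\begin{theorem}\label{thm:means}
In the random-order model:
\begin{enumerate}[nosep,label=(\alph*)]
\item for every $p\in(0,1]$, greedy for the $p$-mean is $9000$-competitive;
\item for every fixed $p\in[-\infty,0)$, every algorithm has ratio $N^{\Omega(1)}$, even for private goods with all total values equal to $1$.
\end{enumerate}
\end{theorem}

The point of part (a) is that the constant does not depend on $p$. The adversarial guarantee is $O(1/p)$, which grows without bound as $p\to0$~\cite{DJ,HLSW25}.

\medskip\noindent\textbf{Technical Highlights.}
We build on the central idea of~\cite{BGGJ}. There, greedy runs as if each agent already held some promised utility, and a share of every item is set aside to honor the promise. Greedy's prices certify its welfare, and they sum to at most the growth of the logarithmic utilities. The logarithm in the ratio arises because the promise can be $N$ times smaller than the agent's optimal utility.

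We replace the promise by the agent's utility in the Nash optimum of a \emph{sample} of rounds. A stability inequality shows that, measured against these utilities, a fresh round has a small expected price. The difficulty is that no set-aside share can honor such a promise, because the sample may have been luckier than the real input.

In random order, the promise appears only in the analysis. One window of time serves as the sample for the next, and greedy pays only the logarithm of its shortfall to catch up. This yields a recursion of the form $x\le\log(1+2x')+7$ for the prices, which stays bounded. With a single sample and adversarial order, we use a sequence of promises computed from ever sparser subsamples. Shares set aside for the more cautious promises protect the agents for whom the bolder ones fail.

\medskip\noindent\textbf{Paper Structure.}
Section~\ref{sec:setting} defines the models, and Section~\ref{sec:warmup} shows why two direct approaches fail. Section~\ref{sec:upper} proves Theorems~\ref{thm:secretary} and~\ref{thm:prophet}. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:discussion} lists extensions and remaining questions. Theorem~\ref{thm:means}(a) is proved in Section~\ref{sec:additional}.

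\subsection{Related Work}

The closest work is~\cite{BGGJ}, from which we take greedy with promised utilities, the price certificate, and the telescoping of prices. The approach was extended to public goods in~\cite{BGHJMS} and to generalized means in~\cite{BKM,HLSW25}. Huang, Li, Shu and Wei~\cite{HLSW23} dispense with predictions, at the cost of a polylogarithmic dependence on $N$ and on the imbalance between agents. All of these papers treat adversarial input. Greedy for NSW in repeated public decisions was studied by Freeman, Zahedi and Conitzer~\cite{FZC}. For indivisible goods and proportionality, see Neoh and Teh~\cite{NT}.

On stochastic input, Agrawal and Devanur~\cite{AD} bound the additive regret for Lipschitz concave objectives in random order. Gao, Peysakhovich and Kroer~\cite{GPK} prove convergence to market equilibrium for i.i.d.\ items. Yang, Kumar and Kroer~\cite{YKK} obtain vanishing average regret for generalized means, using greedy on i.i.d.\ input and one sample per round on nonidentical input. Hajiaghayi et al.~\cite{HKPS} achieve nearly optimal maximin welfare in random order when the optimum is large compared with any item. These guarantees are stronger than ours in the regimes they address, but they do not give a constant ratio for arbitrary values.

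Several of our tools have familiar forms. Comparing an arriving round with the optimum of a random subset follows the backward analysis of Kesselheim et al.~\cite{KRTV}. Exchanging samples with real draws is standard in single-sample prophet inequalities~\cite{AKW,RWW}; see~\cite{HKLNP} for recent work on online algorithms with a sample. The sensitivity of Nash optima to removing \emph{agents} is studied in~\cite{CGG,ACGH}, whereas our stability inequality concerns exchanging \emph{rounds}.

\section{Setting}\label{sec:setting}

A \emph{round} is a nonempty compact convex set $K\subseteq\mathbb R^N_{\ge0}$ of utility vectors. On seeing $K_t$, the algorithm irrevocably picks $a_t\in K_t$, and agent $i$ ends with utility $A_i=\sum_t a_{t,i}$. A divisible private good with values $v_{i,t}$ is the round
\[
K_t=\Big\{(v_{i,t}x_i)_{i\in[N]}:\ x\ge0,\ \textstyle\sum_i x_i=1\Big\}.
\]
A public decision is the convex hull of the utility vectors of its alternatives. Rounds are labelled, so two rounds may be equal as sets. Logarithms are natural, and $0/0=0$.

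The objectives are
\[
\mathrm{NSW}(A)=\Big(\prod_i A_i\Big)^{1/N},\qquad M_p(A)=\Big(\frac1N\sum_i A_i^p\Big)^{1/p},
\]
with $M_{-\infty}(A)=\min_iA_i$. We write $\ALG$ for the algorithm's objective value and $\OPT$ for the best value in hindsight. The \emph{competitive ratio} is the supremum, over inputs, of $\exp(\E\log(\OPT/\ALG))$.

In the \emph{random-order model}, an input is a collection of $T$ rounds, presented in uniformly random order. In the \emph{prophet model}, an input is a list $\mathcal D_1,\dots,\mathcal D_T$ of distributions over rounds. All of $K_t,K'_t\sim\mathcal D_t$ are drawn independently. The algorithm receives $K'_1,\dots,K'_T$ in advance and then faces $K_1,\dots,K_T$ in an order that may depend on all draws and on the algorithm's coins. In both models we assume that, almost surely, every agent can obtain positive utility from the real rounds.

A vector is \emph{obtainable} from a collection $S$ of rounds if it equals $\sum_{K\in S}b_K$ with $b_K\in K$. An agent is \emph{reachable} in $S$ if some obtainable vector gives her positive utility. Let $F(S)$ be the obtainable vector that maximizes the product of the reachable agents' utilities, with $F(\emptyset)=0$. It is unique by strict concavity of the logarithm, and it is positive exactly on the reachable agents. We write $u^*$ for $F$ of the real rounds.

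Fix a plan $(b_K)_{K\in S}$ that attains $F(S)$. The first-order optimality conditions give each round a \emph{price}
\begin{equation}\label{eq:offline}
q_K(S):=\max_{a\in K}\sum_i\frac{a_i}{F_i(S)}=\sum_i\frac{b_{K,i}}{F_i(S)},
\qquad\text{and}\qquad \sum_{K\in S}q_K(S)\le N .
\end{equation}
The sum equals the number of reachable agents.

\section{Warm-Up: Two Direct Attempts}\label{sec:warmup}

The analysis of~\cite{BGGJ} bounds the competitive ratio by the sum of greedy's prices divided by $N$. The price of a round is the sum, over agents, of the fraction of their current utility that came from that round. This bound is too weak for random order, even on trivial inputs.

\begin{example}[The sum of prices is logarithmic]
Let every agent value each of $T$ private goods at $1$. Greedy splits each good equally, which is optimal. Yet round $t$ has price $N/t$, so the certified ratio is $\Theta(\log T)$.
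\end{example}

The expensive rounds here are the early ones, which carry little of the optimum. We will weight each group of rounds by its share of the optimum and charge only the logarithm of its price.

In the prophet model, it is tempting to promise every agent her Nash utility on the sample. This fails because a constant fraction of the agents can be luckier in the sample than in reality.

\begin{example}[Trusting the sample]
Let $N>4$. Good $t\le N$ is worth $1$ to agent $t$ and $N^{-2}$ to everyone else. A final good is worth $N^4$ or $0$ to each agent, by independent fair coins. An agent who values the final good in the sample is promised at least $N^3$, while any other agent is promised at most $2$. As long as there is an agent of the second kind, greedy gives none of the first $N$ goods to agents of the first kind. About a quarter of the agents therefore end with nothing. Dividing half of every good equally raises their utility only to $O(1/N)$, and the ratio is still $\Omega(N^{1/4})$.
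\end{example}

\section{Greedy with Promised Utilities}\label{sec:upper}

Both of our algorithms use the following procedure, which is the greedy half of Set-Aside Greedy with an arbitrary promise.

\begin{definition}[Greedy with promise $c$]
For $c\in\mathbb R^N_{\ge0}$, the algorithm $\Greedy(c)$ starts from $U(0)=c$. At time $t$ it picks $a_t\in K_t$ to maximize $\prod_i(U_i(t-1)+a_{t,i})$, omitting factors that are zero on all of $K_t$, and sets $U(t)=U(t-1)+a_t$.
\end{definition}

Myopic greedy is $\Greedy(0)$. In general, the utility actually earned is $U(T)-c$. The first-order condition at time $t$ defines the \emph{online price}
\begin{equation}\label{eq:online}
\pi_t:=\max_{a\in K_t}\sum_i\frac{a_i}{U_i(t)}=\sum_i\frac{a_{t,i}}{U_i(t)} .
\end{equation}
Also, $U_i(t)>0$ whenever some $a\in K_t$ has $a_i>0$. For a set $J$ of times, let $\Pi(J)=\sum_{t\in J}\pi_t$.

We first show that low prices imply high welfare, then develop two tools for bounding prices, and finally apply them in the two models.

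\subsection{A Price Certificate}

Part (a) below is the certificate of~\cite{BGGJ}. Part (b) is the weighted form suggested by the first example.

\begin{lemma}\label{lem:certificate}
Consider any run of $\Greedy(c)$.
\begin{enumerate}[label=(\alph*)]
\item If $J\subseteq[t]$ and $b$ is obtainable from the rounds at times $J$, then $\sum_i b_i/U_i(t)\le\Pi(J)$.
\item Partition $[T]$ into sets $W_k$. Let $Q_k$ be the total price~\eqref{eq:offline}, in the collection of all real rounds, of the rounds at times $W_k$. Then
\[
\sum_i\log\frac{u^*_i}{U_i(T)}\le\sum_{k:\,Q_k>0} Q_k\log\frac{\Pi(W_k)}{Q_k}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply~\eqref{eq:online} at each time in $J$ and use that $U$ is nondecreasing.

For (b), fix an optimal plan. Let $b^k$ be the utility it obtains at times $W_k$, and let $\beta_{ik}=b^k_i/u^*_i$. Then $\sum_k\beta_{ik}=1$ and $\sum_i\beta_{ik}=Q_k$. If $Q_k>0$, Jensen's inequality and part (a) give
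\[
\sum_i\beta_{ik}\log\frac{u_i^*}{U_i(T)}
\le Q_k\log\Big(\frac1{Q_k}\sum_i\frac{b^k_i}{U_i(T)}\Big)
\le Q_k\log\frac{\Pi(W_k)}{Q_k}.
\]
Summing over $k$ proves the claim.
\end{proof}

\subsection{Bounding the Prices}

For a round $K$ and a reference vector $u\ge0$, define
\[
h(K,u)=\max_{a\in K}\sum_i\frac{a_i}{a_i+2u_i}
\]
(read as a supremum if $u$ has zero coordinates). This measures how much the round matters to agents who already hold $2u$. The next lemma splits the online prices into two parts: the cost of catching up with the reference, and what remains afterwards.

\begin{lemma}\label{lem:catchup}
Let $J=\{s+1,\dots,t\}$, and suppose that $U_i(s)>0$ whenever $u_i>0$. Then
\[
\Pi(J)\le\sum_i\log\Big(1+\frac{2u_i}{U_i(s)}\Big)+\sum_{\ell\in J}h(K_\ell,u).
\]
\end{lemma}

\begin{proof}
Fix an agent $i$ and a time $\ell\in J$, and write $a=a_{\ell,i}$ and $U=U_i(\ell)\ge a$. If $u_i=0$, then $a/U\le a/(a+2u_i)$. Otherwise, since $x\mapsto 2u_i/(x(x+2u_i))$ is decreasing,
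\[
\frac aU=\frac{a}{U+2u_i}+\frac{2u_i\,a}{U(U+2u_i)}
\le\frac a{a+2u_i}+\int_{U-a}^{U}\frac{2u_i\,dx}{x(x+2u_i)} .
\]
Summed over $\ell\in J$, the integrals total at most the integral from $U_i(s)$ to infinity, which is $\log(1+2u_i/U_i(s))$. Summing over agents and using~\eqref{eq:online} finishes the proof.
\end{proof}

We will take the reference to be the Nash vector of a sample. Our main tool bounds the importance of rounds outside the sample by their prices in a collection that contains them. Those prices are easy to control by symmetry.

\begin{lemma}[Stability]\label{lem:stability}
Let $S$ and $S'$ be collections of rounds, and let $b$ be obtainable from $S'\setminus S$. Then
\[
\sum_i\frac{b_i}{b_i+2F_i(S)}\le\frac74\sum_{K\in S'\setminus S}q_K(S')+\frac14\sum_{K\in S\setminus S'}q_K(S).
\]
\end{lemma}

\begin{proof}
Let $u=F(S)$ and $u'=F(S')$, and fix plans that attain them. Let $y$ and $y'$ be the utilities that these plans obtain from the common rounds $S\cap S'$. Put
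\[
g_i=\frac{u_i-y_i}{u_i},\qquad g'_i=\frac{u'_i-y'_i}{u'_i}.
\]
These numbers lie in $[0,1]$. By~\eqref{eq:offline},
\begin{equation}\label{eq:g}
\sum_i g_i=\sum_{K\in S\setminus S'}q_K(S),\qquad
\sum_i\frac{b_i}{u'_i}\le\sum_i g'_i=\sum_{K\in S'\setminus S}q_K(S').
\end{equation}
Applying~\eqref{eq:offline} to the common rounds, once in each collection, gives
\[
\sum_i\frac{y'_i-y_i}{u_i}\le0,\qquad\sum_i\frac{y_i-y'_i}{u'_i}\le0 .
\]
If $u_i=0$ or $u'_i=0$, then agent $i$ is not reachable in $S\cap S'$, so $y_i=y'_i=0$; set $D_i=0$ for such an agent. For the others, set $D_i=(y'_i-y_i)(1/u_i-1/u'_i)$. Adding the two inequalities shows that $\sum_iD_i\le0$. In view of~\eqref{eq:g}, it suffices to prove, for every agent,
\begin{equation}\label{eq:agent}
\frac{b_i}{b_i+2u_i}\le\frac{b_i}{2u'_i}+\frac{D_i}4+\frac54g'_i+\frac14g_i .
\end{equation}

If $u'_i=0$, then $b_i=0$ and~\eqref{eq:agent} holds. If $u_i=0<u'_i$, then $g'_i=1$ and it holds again. In the remaining case, drop the index $i$ and rescale so that $u'=1$ and $u=s^2$ with $s>0$. Then $y'=1-g'$ and $y=(1-g)s^2$. Write $\beta=b/2$, so that the left side of~\eqref{eq:agent} is $\beta/(\beta+s^2)$.

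Suppose that $s\ge1$. The left side is at most $\beta$. Moreover $y-y'\ge-g$, so $D=(y-y')(1-s^{-2})\ge-g$. This gives~\eqref{eq:agent}.

Suppose instead that $s<1$. By the AM--GM inequality,
\[
\frac\beta{\beta+s^2}-\beta=1+s^2-\Big(\frac{s^2}{\beta+s^2}+\beta+s^2\Big)\le(1-s)^2 .
\]
Since $y\le s^2$, we have $D\ge(1-g'-s^2)(s^{-2}-1)$. It remains to check that
\[
(1-s)^2\le\tfrac14(1-g'-s^2)(s^{-2}-1)+\tfrac54g' .
\]
The right side is affine in $g'$, so we check the endpoints. At $g'=0$ it equals $(1-s)^2\big(\frac{1+s}{2s}\big)^2\ge(1-s)^2$. At $g'=1$ it equals $1+s^2/4\ge(1-s)^2$.
\end{proof}

\subsection{The Competitive Ratio in Random Order}\label{sec:secretary}

We prove a statement that allows any promise. Theorem~\ref{thm:secretary} is the case $c=0$.

\begin{proposition}\label{prop:secretary}
For every fixed $c\ge0$, in random order, $\Greedy(c)$ satisfies
\[
\E\Big[\frac1N\sum_i\log\frac{u^*_i}{U_i(T)}\Big]\le\log 22 .
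\]
\end{proposition}

For the analysis, divide time into windows, numbered backwards from the end:
\[
t_k=\lfloor T/4^k\rfloor,\qquad W_k=\{t_{k+1}+1,\dots,t_k\}\qquad(k\ge0).
\]
Since $t_{k+1}=\lfloor t_k/4\rfloor$, we have $|W_k|\le3t_{k+1}+3$ and $|W_{k+1}|\ge\frac34t_{k+1}$. Hence
\begin{equation}\label{eq:windows}
|W_k|\le4(|W_{k+1}|+1).
\end{equation}

\begin{lemma}\label{lem:window}
For every $k$, $\E\,\Pi(W_k)\le10.1\,N$.
\end{lemma}

\begin{proof}
Let $S$ consist of the rounds in the preceding window $W_{k+1}$, and let $u=F(S)$. For $t\in W_k$, the rounds of $S'=S\cup\{K_t\}$ appear in uniformly random order, and their prices in $S'$ do not depend on that order. Thus $\E\,q_{K_t}(S')\le N/(|W_{k+1}|+1)$. Lemma~\ref{lem:stability} gives $h(K_t,u)\le\frac74q_{K_t}(S')$, so by~\eqref{eq:windows},
\[
\E\sum_{t\in W_k}h(K_t,u)\le7N .
\]

The vector $u$ is obtainable from the rounds at times $W_{k+1}$. Therefore $U_i(t_{k+1})>0$ whenever $u_i>0$, and Lemma~\ref{lem:certificate}(a) with Jensen's inequality yields
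\[
\sum_i\log\Big(1+\frac{2u_i}{U_i(t_{k+1})}\Big)\le N\log\Big(1+\frac{2\,\Pi(W_{k+1})}N\Big).
\]
Let $x_k=\E\,\Pi(W_k)/N$. Lemma~\ref{lem:catchup} and another use of Jensen's inequality give
\[
x_k\le\log(1+2x_{k+1})+7 .
\]
For large $k$ the window is empty and $x_k=0$. Since $\log 21.2<3.1$, downward induction shows that $x_k\le10.1$ for all $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:secretary}]
Apply Lemma~\ref{lem:certificate}(b) to these windows, and let $\omega_k=|W_k|/T$. The offline prices are fixed numbers that sum to $N$, so $\E\,Q_k=N\omega_k$. The function $(Q,P)\mapsto Q\log(P/Q)$ is jointly concave and increasing in $P$. By Lemma~\ref{lem:window}, the expectation in the proposition is therefore at most
\[
\sum_k\omega_k\log\frac{10.1}{\omega_k}.
\]
Now $\sum_kk\,\omega_k=\sum_{k\ge1}t_k/T\le\frac13$. Comparing $\omega$ with the distribution $\frac34\cdot4^{-k}$ by Gibbs' inequality,
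\begin{equation}\label{eq:entropy}
\sum_k\omega_k\log\frac1{\omega_k}\le\log\frac43+\frac13\log4<\log2.12 .
\end{equation}
Finally, $10.1\cdot2.12<22$.
\end{proof}

For private goods, Set-Aside Greedy receives a prediction $\widetilde V_i$ of $V_i=\sum_tv_{i,t}$. It divides half of each good equally and runs greedy on the other half, with promise $\widetilde V_i/(2N)$ for agent $i$.

\begin{corollary}\label{cor:setaside}
If $\widetilde V_i\le\alpha_iV_i$ with $\alpha_i\ge1$, then Set-Aside Greedy has ratio at most $44(\prod_i\alpha_i)^{1/N}$ in random order.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:secretary} to the halved goods, whose Nash vector is $u^*/2$. The equally divided half gives agent $i$ utility $V_i/(2N)$, so her real utility is at least $U_i(T)/\alpha_i$.
\end{proof}

\subsection{The Competitive Ratio with One Sample}

The \Layered\ algorithm divides each round among layers $k=1,2,\dots$, and every layer runs its own copy of greedy.
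\begin{itemize}[leftmargin=*]
\item Early layers receive large shares and make bold promises, computed from a large part of the sample. This keeps their prices low, but some agents earn less than they were promised.
\item Later layers receive small shares and make cautious promises, computed from a sparse subsample. Their prices are higher, but few agents earn less than they were promised.
\end{itemize}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1:} \Layered

\smallskip
\textbf{Input:} samples $K'_1,\dots,K'_T$.

\textbf{Parameters:} $\rho_k=10^{-k}$, $\lambda_k=10^{-2k-2}$ and $w_k=3\cdot4^{-k}$, for $k\ge1$.
\begin{enumerate}[nosep]
\item For each $k$, form $S_k$ by keeping each sample independently with probability $\rho_k$.
\item Set the promise $c^k=\lambda_kF(S_k)$.
\item When a round arrives, pass it to $\Greedy(c^k)$ for every $k$, and let $a^k$ be that copy's choice.
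\item Choose $\sum_kw_ka^k$.
\end{enumerate}
\end{minipage}}
\end{center}

The choice is feasible because $\sum_kw_k=1$ and each round is compact and convex. Almost surely all but finitely many $S_k$ are empty, and the corresponding layers coincide with $\Greedy(0)$.

The next lemma quantifies the tradeoff between the layers. A subsample at rate $\rho$ is strong enough to keep prices at $O(N/\rho)$, yet it overshoots the real optimum for only an $O(\rho)$ fraction of the agents.

\begin{lemma}\label{lem:sample}
Let $I\subseteq[T]$ contain each index independently with probability $\rho$, let $S=\{K'_t:t\in I\}$, and let $u=F(S)$. Then
\[
\text{(a)}\quad\E\sum_th(K_t,u)\le\frac{2N}\rho,\qquad\qquad
\text{(b)}\quad\E\sum_i\frac{u_i}{u_i+2u^*_i}\le2\rho N .
\]
\end{lemma}

\begin{proof}
(a) Let $\sigma_t=\E[q_{K'_t}(S)\mid t\in I]$. By~\eqref{eq:offline}, $\sum_t\rho\sigma_t\le N$. Fix $t$, and let
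\[
S'=\{K'_s:s\in I\setminus\{t\}\}\cup\{K_t\}.
\]
This collection is distributed as $S$ conditioned on $t\in I$, with $K_t$ in the role of $K'_t$. Hence $\E\,q_{K_t}(S')=\sigma_t$. The difference $S\setminus S'$ is $\{K'_t\}$ if $t\in I$ and is empty otherwise. Lemma~\ref{lem:stability} gives
\[
\E\,h(K_t,u)\le\tfrac74\sigma_t+\tfrac14\rho\sigma_t\le2\sigma_t .
\]
Now sum over $t$.

(b) Let $R$ be the collection of real rounds, and obtain $R'$ from it by replacing $K_t$ with $K'_t$ for all $t\in I$. Then $F(R)=u^*$, and $u$ is obtainable from $R'\setminus R=S$. Each of $R$ and $R'$, viewed as a list indexed by $[T]$, is independent of $I$. In each of them, the rounds indexed by $I$ therefore have expected total price at most $\rho N$. Applying Lemma~\ref{lem:stability} to $R$ and $R'$ gives the bound $(\frac74+\frac14)\rho N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prophet}]
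Let $U^k$ be the final vector of the $k$th copy of greedy, including its promise, and let $u^k=F(S_k)$. Choose an agent $i$ uniformly at random, independently of everything else. We must show that $\E\log(u^*_i/A_i)\le\log600$. Put $y_k=u^*_i/U^k_i$.

\emph{Each layer has bounded prices.} Apply Lemma~\ref{lem:catchup} to layer $k$ over the whole horizon, with reference $u^k$. The total price is at most
\[
N\log(1+2/\lambda_k)+\sum_th(K_t,u^k).
\]
This expression does not depend on the arrival order. Lemmas~\ref{lem:certificate}(a) and~\ref{lem:sample}(a) now give
\begin{equation}\label{eq:y}
\E\,y_k\le\log\big(1+2\cdot10^{2k+2}\big)+2\cdot10^k\le m_k,\qquad\text{where } m_k:=3\cdot10^k .
\end{equation}

\emph{Most promises are honored.} Say that layer $k$ \emph{honors} agent $i$ if she earns at least her promise there, that is, if $U^k_i\ge2c^k_i$. If it does not, then $y_k>u^*_i/(2\lambda_ku^k_i)$. In that case $u^k_i>8u^*_i$ or $y_k>1/(16\lambda_k)$.

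The first event implies $u^k_i/(u^k_i+2u^*_i)>\frac45$, so it has probability at most $2.5\rho_k$ by Lemma~\ref{lem:sample}(b) and Markov's inequality. The second has probability at most $16\lambda_km_k=0.48\cdot10^{-k}$ by~\eqref{eq:y}. Thus, if $\kappa$ is the first layer that honors $i$,
\[
\E\,\kappa=1+\sum_{k\ge1}\Pr[\kappa>k]\le1+\sum_{k\ge1}3\cdot10^{-k}=\frac43 .
\]

\emph{Combining the layers.} Layer $\kappa$ alone gives $A_i\ge w_\kappa(U^\kappa_i-c^\kappa_i)\ge w_\kappa U^\kappa_i/2$. Let $Y=\sum_kw_ky_k/m_k$. Then $\E\,Y\le1$ and $y_\kappa\le Ym_\kappa/w_\kappa$. Consequently,
\[
\frac{u^*_i}{A_i}\le\frac{2y_\kappa}{w_\kappa}\le\frac{2m_\kappa}{w_\kappa^2}\,Y=\frac23\cdot160^\kappa\,Y .
\]
Since $\E\log Y\le0$, we conclude that
\[
\E\log\frac{u^*_i}{A_i}\le\log\Big(\frac23\cdot160^{4/3}\Big)<\log600. \qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both lower bounds use only private goods. In each, a good is valued by several agents, and the algorithm cannot tell which of them will have a better opportunity later. For a negative mean, the few agents without such an opportunity dominate the objective. For NSW they do not, and the loss is a constant.

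\subsection{Hardness of Negative Means}

The instance adapts the grouped constructions of~\cite{BGGJ,BKM}. We show that enough of their difficulty survives a random permutation.

\begin{proof}[Proof of Theorem~\ref{thm:means}(b)]
Let $r=|p|$, with $1/r=0$ if $p=-\infty$. For a large integer $g$, set $v=\frac12g^{-1/r}$ and $G=\lceil g/v\rceil$. There are $G$ groups of $g$ agents, so $N=\Theta(g^{2+1/r})$. Each group has one \emph{special} agent, chosen independently and uniformly. The goods are as follows.
\begin{itemize}[nosep]
\item Each group has a good that is worth $v$ to all of its members.
\item Each nonspecial agent has a private good that is worth $1-v$ to her.
\item One common good is worth $1-v$ to every special agent.
\end{itemize}
All other values are zero, so every agent's total is $1$. Giving each group's good to its special agent, and each private good to its owner, shows that $\OPT\ge2^{-1-1/r}$.

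Generate the order by independent uniform arrival times in $[0,1]$, and fix a group. With probability $\frac14$, its good arrives at a time $s<\frac12$ and the common good arrives after time $\frac12$. Given this, the special agent is uniform, in the algorithm's view at time $s$, among the members whose private good has not appeared. Their number is $1+\mathrm{Bin}(g-1,1-s)$. Her expected share of the group's good is therefore at most $1/(g(1-s))\le2/g$. By Markov's inequality, her share is at most $4/g$ with overall probability at least $\frac18$.

It follows that, with probability at least $\frac1{15}$, this happens in at least $G/16$ groups. Fewer than $G/32$ agents can receive more than $32/G$ of the common good. So at least $G/32$ agents, a $1/(32g)$ fraction of all agents, have utility at most $4v/g+32/G\le36v/g$. On this event,
\[
\ALG\le(32g)^{1/r}\cdot\frac{36v}g=\frac{18\cdot32^{1/r}}g .
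\]
Since $\OPT\ge\ALG$ always holds, $\E\log(\OPT/\ALG)\ge\frac1{15}\log g-O_p(1)$. The same bound holds for some fixed choice of the special agents.
\end{proof}

\subsection{Hardness of NSW}

\begin{theorem}\label{thm:e}
In neither model does any algorithm achieve a ratio $e-\epsilon$ for NSW, for a constant $\epsilon>0$ and all $N$ and $T$. In the prophet model, this holds even if the distributions and the order are known.
\end{theorem}

\begin{proof}
Fix $T$, $N$, $0<\delta<1/T$ and $\eta>0$. Let $t(i)$ be the round in which agent $i$'s value is largest, and let $x_{i,t}$ be the share that the algorithm gives her in round $t$. In each model we construct a random instance with three properties.
\begin{enumerate}[label=(\roman*),nosep]
\item The times $t(i)$ are independent and uniform on $[T]$.
\item With probability at least $1-\eta$, we have $v_{i,t}\le\delta v_{i,t(i)}$ for all $i$ and all $t\ne t(i)$.
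\item For every algorithm and every $t$, $\E\sum_i\one[t(i)=t]\,x_{i,t}\le(1+\eta)t/T$.
\end{enumerate}

\emph{The properties imply the bound.} Let $N_t$ be the number of agents with $t(i)=t$, and let $X_i=x_{i,t(i)}+T\delta$. In hindsight, we can divide good $t$ equally among these $N_t$ agents. On the event in (ii), this shows that
\[
\log\frac\OPT\ALG\ge Z:=\frac1N\sum_i\log\frac1{N_{t(i)}X_i}.
\]
Off that event, the left side is nonnegative and $Z\le\log\frac1{T\delta}$. By (i) and Jensen's inequality, $\E\log N_{t(i)}\le\log(1+N/T)$. Next, $\log z\le z-1$ gives
\[
\log\frac1{X_i}\ge\log\frac N{t(i)}+1-\frac{NX_i}{t(i)},
\]
and (iii) gives $\E\sum_iX_i/t(i)\le1+\eta+NT\delta$. Together these yield
\[
\E\log\frac\OPT\ALG\ge\log\frac{T}{(T!)^{1/T}}-\log\Big(1+\frac TN\Big)-NT\delta-\eta\Big(1+\log\frac1{T\delta}\Big).
\]
Let $\eta\to0$, then $\delta\to0$, then $N\to\infty$, and finally $T\to\infty$. The right side tends to $1$.

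\emph{The prophet instance.} Independently for all $i$ and $t$, let $v_{i,t}=\delta^{-t}$ with probability $1/t$, and $v_{i,t}=0$ otherwise. Goods arrive in the order $1,\dots,T$. An agent has no positive value after round $t$ with probability $\prod_{s>t}(1-1/s)=t/T$, independently of the past and of the samples. This gives (i) and (iii), and (ii) always holds.

\emph{The random-order instance.} We hide the scale using a mixture of uniform distributions, a classical device for the secretary problem (see~\cite{Fer}). Independently for each agent, draw $\theta_i$ with density proportional to $1/\theta$ on $[1,\Theta]$. Then draw $\xi_{i,1},\dots,\xi_{i,T}$ independently and uniformly from $[0,\theta_i]$, and set $v_{i,t}=\Lambda^{\xi_{i,t}}$. The rounds are exchangeable, so this is a mixture of random-order inputs, and (i) holds.

Given the first $t$ rounds, let $m=\max\{1,\xi_{i,1},\dots,\xi_{i,t}\}$. The posterior density of $\theta_i$ is proportional to $\theta^{-t-1}$ on $[m,\Theta]$. The conditional probability that $t(i)=t$ is therefore at most
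\[
\frac{\int_m^\infty(m/\theta)^{T-t}\,\theta^{-t-1}\,d\theta}{\int_m^\Theta\theta^{-t-1}\,d\theta}
=\frac{t/T}{1-(m/\Theta)^t}.
\]
For $1<L<\Theta$, we have $\Pr[m>\Theta/L]\le\log L/\log\Theta$. Hence the expectation in (iii) is at most
\[
\frac{t/T}{1-1/L}+\frac{N\log L}{\log\Theta}.
\]
Taking $L$ large, and then $\Theta$ large, gives (iii). The exponents are almost surely distinct, so (ii) holds once $\Lambda$ is large enough.
\end{proof}

\section{Discussion}\label{sec:discussion}

\noindent\textbf{Unequal entitlements.}
Our constants do not depend on $N$, and an agent can be cloned by repeating her coordinate in every round. Theorems~\ref{thm:secretary} and~\ref{thm:prophet} therefore hold for weighted NSW with any rational weights.

\medskip\noindent\textbf{Indivisible outcomes.}
If a round offers finitely many outcomes, our algorithms choose a lottery over them. The guarantees then apply to the utilities averaged over these lotteries. We make no claim about the realized utilities.

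\medskip\noindent\textbf{Remaining questions.}
We have not determined the optimal constants. They lie between $e$ and $22$ in random order, and between $e$ and $600$ with one sample. In the prophet model we bound $\E\log(\OPT/\ALG)$, which does not by itself bound $\E[\OPT]/\E[\ALG]$. For negative $p$, we have not determined the optimal exponent of $N$.

\section{Additional Proofs}\label{sec:additional}

\subsection{Positive Means (Proof of Theorem~\ref{thm:means}(a))}

In this section, greedy starts from $U(0)=0$ and maximizes $\sum_iU_i(t)^p$ in each round. Likewise, $F(S)$ maximizes $\sum_iF_i(S)^p$, and $u^*$ is $F$ of all rounds. The prices become
\[
q_K(S)=\max_{a\in K}\sum_ia_iF_i(S)^{p-1},\qquad \pi_t=\max_{a\in K_t}\sum_ia_iU_i(t)^{p-1},
\]
where terms with $a_i=0$ are zero. As before, the chosen vectors attain these maxima. The prices in $S$ sum to $M(S):=\sum_iF_i(S)^p$, which is at most $M:=\sum_i(u^*_i)^p$. The proof of Lemma~\ref{lem:certificate}(a) shows that
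\begin{equation}\label{eq:pcert}
\sum_ib_iU_i(t)^{p-1}\le\Pi(J)
\end{equation}
whenever $b$ is obtainable from the rounds at times $J\subseteq[t]$.

For $p\ge\frac12$ the usual adversarial argument suffices. Concavity gives $\Pi([T])\le\frac1p\sum_iU_i(T)^p$. By H\"older's inequality and~\eqref{eq:pcert},
\[
M\le\Big(\sum_iu^*_iU_i(T)^{p-1}\Big)^p\Big(\sum_iU_i(T)^p\Big)^{1-p}\le p^{-p}\sum_iU_i(T)^p .
\]
The ratio is thus at most $1/p\le2$. From now on let $0<p<\frac12$, and redefine $h(K,u)=\sup_{a\in K}\sum_ia_i(a_i+2u_i)^{p-1}$.

\medskip\noindent\textbf{Stability.}
Let $S'=S\cup\{K\}$, $u=F(S)$ and $u'=F(S')$. We claim that $h(K,u)\le7q_K(S')$.

Let $(1-g_i)u'_i$ be the utility that an optimal plan for $S'$ obtains from $S$, so that $\sum_ig_i(u'_i)^p=q_K(S')$. Put
\[
D_i=\big((1-g_i)u'_i-u_i\big)\big(u_i^{p-1}-(u'_i)^{p-1}\big)
\]
if $u_i>0$, and $D_i=0$ otherwise. Adding the two first-order conditions on $S$ gives $\sum_iD_i\le0$. It therefore suffices to prove, for $a\in K$, that
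\[
a_i(a_i+2u_i)^{p-1}\le a_i(u'_i)^{p-1}+5D_i+6g_i(u'_i)^p .
\]
If $u'_i=0$, both sides vanish. Otherwise drop the index and rescale so that $u'=1$. If $u=0$, then $g=1$ and the inequality reads $a^p\le a+6$, which is true.

For $u>0$, the quantity $a(a+2u)^{p-1}-a$ is always at most $1$, and it is at most $0$ when $u\ge\frac12$. The quantity $5D+6g$ is affine in $g$. At $g=1$ it equals $5(u-u^p)+6\ge1$. At $g=0$ it equals $5(1-u)(u^{p-1}-1)$, which is nonnegative, and is at least $\frac52(\sqrt2-1)>1$ when $u\le\frac12$. This proves the claim.

\medskip\noindent\textbf{Catching up.}
Use the windows of Section~\ref{sec:secretary}. Let $S$ be the rounds in $W_{k+1}$, let $u=F(S)$, and let $s=t_{k+1}$. For an agent with $u_i>0$, the function $\varphi(x)=x^{p-1}-(x+2u_i)^{p-1}$ is positive and decreasing. As in Lemma~\ref{lem:catchup}, her contribution to $\Pi(W_k)$ is at most
\[
\sum_{t\in W_k}a_{t,i}(a_{t,i}+2u_i)^{p-1}+\int_z^\infty\varphi(x)\,dx,\qquad z=\min\{U_i(s),u_i\}>0 .
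\]
If $u_i=0$, the first term alone is an upper bound. The integral satisfies
\[
\frac{(z+2u_i)^p-z^p}p\le(3u_i)^p\log\frac{3u_i}z
\le\sqrt3\,u_i^p\Big(\log3+2\log\big(1+(u_i/U_i(s))^{1-p}\big)\Big).
\]
By Jensen's inequality with weights $u_i^p$, together with~\eqref{eq:pcert},
\[
\sum_iu_i^p\log\big(1+(u_i/U_i(s))^{1-p}\big)\le M\log\big(1+\Pi(W_{k+1})/M\big).
\]
Here we also used that $m\log(1+P/m)$ increases with $m$ and that $M(S)\le M$. Stability, symmetry and~\eqref{eq:windows} give $\E\sum_{t\in W_k}h(K_t,u)\le28M$. Thus $x_k=\E\,\Pi(W_k)/M$ satisfies
\[
x_k\le\sqrt3\,\big(\log3+2\log(1+x_{k+1})\big)+28,
\]
and downward induction gives $x_k\le44$.

\medskip\noindent\textbf{The certificate.}
Repeat the proof of Lemma~\ref{lem:certificate}(b) with $\beta_{ik}=b^k_i(u^*_i)^{p-1}$, applying Jensen's inequality to $\log\big((u^*_i/U_i(T))^{1-p}\big)$. This gives
\[
(1-p)\sum_i(u^*_i)^p\log\frac{u^*_i}{U_i(T)}\le\sum_{k:\,Q_k>0}Q_k\log\frac{\Pi(W_k)}{Q_k}.
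\]
Since $\E\,Q_k=M\omega_k$, joint concavity and~\eqref{eq:entropy} bound the expectation of the right side by $M\log(44\cdot2.12)<M\log94$. One more application of Jensen's inequality shows that
\[
\log\frac{M_p(u^*)}{M_p(U(T))}\le\frac1M\sum_i(u^*_i)^p\log\frac{u^*_i}{U_i(T)} .
\]
The competitive ratio is therefore at most $94^{1/(1-p)}\le94^2<9000$. \qed

\end{document}
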